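\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Borel}{\mathsf{BOREL}}
\newcommand{\Baire}{\mathsf{BAIRE}}
\newcommand{\Meas}{\mathsf{MEASURE}}
\newcommand{\ins}{\textnormal{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title{Local Problems on the Grid and Descriptive Chromatic Numbers of Periodic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct a locally checkable labeling problem on $\Z^2$ which can always be solved Baire measurably, but not as a factor of i.i.d. This answers the question ``Do the Borel and Baire measurable settings admit the same local problems on grids?'' in the negative. We also construct a problem which can always be solved both measurably and Baire measurably, but not always in a Borel way. Both separations are realized, with the largest possible gap, by chromatic numbers of periodic graphs.
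\end{abstract}

\section{Introduction}\label{sec:intro}

A \textit{local problem} on $\Z^d$ is a set $\Pi \subset A^{\Z^d}$, with $A$ finite, obtained by forbidding all translates of finitely many finite patterns. Such sets are also known as locally checkable labeling problems, or as subshifts of finite type. Given a free action of $\Z^d$ on a set $X$, a \textit{solution} of $\Pi$ is a function $\tau:X \rightarrow A$ such that $v \mapsto \tau(v \cdot x)$ belongs to $\Pi$ for every $x \in X$.

We write $\Pi \in \Borel$ if every free Borel action of $\Z^d$ on a Polish space has a Borel solution, and $\Pi \in \Baire$ if every such action has a Baire measurable solution. We write $\Pi \in \Meas$ if every such action has a $\mu$-measurable solution for each Borel probability measure $\mu$. Thus $\Borel \subset \Baire \cap \Meas$.

For $d=1$ the three classes coincide \cite{GR1}. For the free group on two generators, on the other hand, proper 4-coloring is always possible measurably and Baire measurably \cite{CMT}, but the determinacy method of Marks \cite{M} shows that it is not always possible in a Borel way. That method depends on a free product decomposition and does not apply to grids. Greb\'ik and Rozho\v{n} \cite{GR2} studied the case $d \geq 2$ and asked whether the classes differ there. The first separation is due to Berlow, Bernshteyn, Lyons, and Weilacher \cite{BBLW}:

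\begin{theorem}\label{th:bblw}
For $d \geq 2$, there is a local problem on $\Z^d$ which is in $\Meas$ but not in $\Baire$.
\end{theorem}

In this example the obstruction to a Borel solution is Baire category. To our knowledge, the following questions have remained open for every $d \geq 2$.

\begin{prob}\label{prob:baire}
Is $\Baire = \Borel$? Is at least $\Baire \subset \Meas$?
\end{prob}

\begin{prob}\label{prob:both}
Is $\Baire \cap \Meas = \Borel$? That is, can every failure of Borel solvability on a grid be detected by measure or by category?
\end{prob}

We answer all of them negatively.

\begin{theorem}\label{th:baire}
For $d \geq 2$, there is a local problem on $\Z^d$ which is in $\Baire$ but not in $\Meas$.
\end{theorem}

\begin{theorem}\label{th:main}
For $d \geq 2$, there is a local problem on $\Z^d$ which is in $\Baire \cap \Meas$ but not in $\Borel$.
\end{theorem}

These results also apply to ordinary graph coloring. For a Borel graph $G$, let $\chi(G)$, $\chi_B(G)$, and $\chi_{BM}(G)$ be its usual, Borel, and Baire measurable chromatic numbers, and let $\chi_M(G)$ be the supremum of its $\mu$-measurable chromatic numbers over all Borel probability measures $\mu$. A \textit{periodic graph} is a locally finite, translation invariant graph $P$ on $\Z^2 \times V$, where $V$ is finite. Let $F(2^{\Z^2})$ be the free part of the shift action on $2^{\Z^2}$. The \textit{shift graph} of $P$ is the Borel graph on $F(2^{\Z^2}) \times V$ in which $(x,a)$ and $(v \cdot x,b)$ are adjacent when $(0,a)$ and $(v,b)$ are adjacent in $P$.

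Free Borel actions of $\Z^2$ have asymptotic separation index at most 1, and as a result every such shift graph satisfies
\begin{equation}\label{eq:upper}
\chi_B(G) \leq 2\chi(G)-1.
\end{equation}
See \cite{CJMST} (Theorem 8.1). The gaps below are therefore as large as they can be.

\begin{theorem}\label{th:chrom}
Let $k \geq 3$. There are periodic graphs with shift graphs $G$ and $G'$ such that
\begin{align*}
\chi(G)=\chi_{BM}(G)=\chi_M(G)&=k, & \chi_B(G)&=2k-1,\\
\chi(G')=\chi_{BM}(G')&=k, & \chi_M(G')=\chi_B(G')&=2k-1.
\end{align*}
\end{theorem}

Our starting point is Weilacher's construction \cite{W} of two ended graphs with $\chi=k$ and $\chi_{BM}=\chi_M=\chi_B=2k-1$. There, a coloring with $2k-2$ colors carries a hidden two-valued invariant: each copy of $K_k \times K_k$ is colored either horizontally or vertically. The invariant is made to alternate along the group, so that it becomes a definable proper 2-coloring, which cannot exist.

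An invariant which alternates exactly rules out all three kinds of definable solution at once. We instead allow the alternation to have faults, and use local rules to limit where the large faults can lie. One such limitation is compatible with Baire category and another with measure, while a Ramsey theoretic argument recovers exact alternation from any Borel solution obeying either of them. The lemmas of \cite{W} on $K_k \times K_k$ then turn the resulting local problems into graphs.

Section \ref{sec:porous} contains the Borel obstruction. Sections \ref{sec:baire} and \ref{sec:measure} construct the two problems and prove Theorems \ref{th:baire} and \ref{th:main}. Section \ref{sec:chrom} proves Theorem \ref{th:chrom}.

\section{Porous Problems}\label{sec:porous}

Points of $\Z^2$ are called \textit{sites}, and \textit{edges} join nearest neighbors. Distances are in the $\ell^\infty$ metric, $B(v,r)$ is the closed ball, and an \textit{$r$-box} is a translate of $\{0,\ldots,r-1\}^2$. We use the same language inside the orbits of a free action. Logarithms have base 2, and $\exp_j$ is the $j$-th iterate of $x \mapsto 2^x$.

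Let $c:\Z^2 \rightarrow \{0,1\}$. A \textit{fault} of $c$ is an edge whose endpoints have the same color. Link two faults if they are sides of a common unit square. The connected components under this relation are the \textit{walls} of $c$. The \textit{size} of a wall is its number of edges, possibly infinite. A set of sites \textit{meets} a wall if it contains an endpoint of one of its edges.

Every unit square has an even number of faults, and they lie in one wall. Hence a finite wall $W$ is the edge boundary of a unique finite set $\ins(W)$. This set lies in the bounding box of $W$, so $B(v,|W|)$ meets $W$ for every $v \in \ins(W)$. For $D \in \N$ we can therefore define
\[
c^D = c + \sum_{|W|<D} \mathbf{1}_{\ins(W)} \pmod 2 .
\]
The faults of $c^D$ are exactly the edges in walls of $c$ of size at least $D$. The value $c^D(v)$ is determined, in a translation invariant way, by $c$ on a bounded neighborhood of $v$.

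Suppose each symbol of a local problem $\Pi$ on $\Z^2$ has a color in $\{0,1\}$, so that elements of $\Pi$ have walls. We call $\Pi$ \textit{porous} if there is a $D_0$ such that the following holds for every element of $\Pi$:
\begin{quote}
If $D \geq D_0$ and $D_0 \leq \rho \leq \exp_{12}(D)$, then every $\rho^{10}$-box contains a $\rho$-box which meets no wall of size at least $D$.
\end{quote}

The goal of this section is the following.

\begin{prop}\label{prop:porous}
No porous problem is in $\Borel$.
\end{prop}

We need a partition theorem for products of finite sets. It is a variant of theorems of Di Prisco, Llopis, and Todorcevic \cite{DLT} and of Shelah and Zapletal \cite{SZ}, and it is proved by the halving method from creature forcing, as in \cite{SZ}. We include the proof because we need explicit bounds and an extra sequence of bits.

\begin{lemma}\label{lem:ramsey}
For $n \in \N$, let $K_n$ be a finite set and $\phi_n$ a monotone subadditive function from the subsets of $K_n$ to $\N$ with $\phi_n(\emptyset)=0$. Let $m_n \geq 2$ be a nondecreasing sequence with $m_n \geq \prod_{i<n} 2|K_i|$. Suppose the numbers $m_n^{-2}\log\log\phi_n(K_n)$ are at least 3 and tend to infinity.

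Let $h_0,h_1,\ldots$ be Borel functions with finite ranges on $\Omega=\prod_n (K_n \times \{0,1\})$, with $h_0$ taking at most two values. Then there are $A_n \subset K_n$ with $\phi_n(A_n) \geq 2$ and nonempty $Z_n \subset \{0,1\}$, with $Z_n=\{0,1\}$ infinitely often, such that on $\prod_n(A_n \times Z_n)$ the function $h_0$ is constant and every $h_i$ is continuous.
\end{lemma}

\begin{proof}
Write elements of $\Omega$ as $(y_n,z_n)_n$. A \textit{stem} of length $j$ is an element of $\prod_{n<j}(K_n \times \{0,1\})$. There are at most $m_j$ of these. For $A \subset K_n$ and a real $t \geq 0$, define the \textit{norm}
\[
\|A,t\|_n = m_n^{-2}\log(\log\phi_n(A)-t),
\]
taken to be $-\infty$ when undefined. A \textit{condition} is a sequence $p=(A_n,t_n,Z_n)_n$, with $A_n \subset K_n$ and $Z_n \subset \{0,1\}$ nonempty, whose norms $\|A_n,t_n\|_n$ tend to infinity and which has infinitely many \textit{free bits}, meaning indices with $Z_n=\{0,1\}$. Let $[p]=\prod_n(A_n \times Z_n)$. Write $q \leq p$ if $q$ comes from $p$ by shrinking the sets and increasing the $t_n$. We use two operations.

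\textit{Halving} a coordinate of finite norm replaces $t$ by $t'=(t+\log\phi_n(A))/2$. This lowers the norm by $m_n^{-2}$. It can be undone in the following sense:
\begin{equation}\label{eq:unhalve}
A' \subset A,\ \ t'' \geq t',\ \ \|A',t''\|_n \geq 0 \quad \Longrightarrow \quad \|A',t\|_n \geq \|A,t\|_n - m_n^{-2}.
\end{equation}

For \textit{homogenizing}, note that if $\|A,t\|_n \geq 1$, then $\log\phi_n(A)-t \geq 4m_n$. By subadditivity, any partition of $A$ into $2^{2m_n}$ parts then has a part whose norm is lower by at most $m_n^{-2}$. Now let $h$ be a two-valued function on stems of length $l$, and suppose a condition has norms at least 1 and at most one free bit on $[j,l)$. We can shrink $A_{l-1},\ldots,A_j$, in that order and losing at most $m_n^{-2}$ at coordinate $n$, so that $h$ does not depend on $y_j,\ldots,y_{l-1}$ as long as the coordinates in $[j,l)$ obey the new condition. Indeed, when we reach $A_n$, the function depends only on $y_n$, a stem of length $n$, and at most one further bit.

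Call $B \subset \Omega$ \textit{tame} if for each condition $p$ there is a $q \leq p$ such that $B \cap [q]$ is clopen in $[q]$.

\medskip
\noindent\textit{Claim.} Let $B$ be tame and $r \geq 1$, and let $p$ have norms at least $r+1$ from coordinate $k$ on. Then there is a $q \leq p$ which agrees with $p$ below $k$, has norms at least $r$ from $k$ on, and makes $B \cap [q]$ clopen in $[q]$.
\medskip

Say a condition \textit{settles} a stem $s$ of length $j$ if the set of $\eta \in \prod_{n \geq j}(A_n \times Z_n)$ with $s^\frown\eta \in B$ is clopen in that product. This property passes to smaller conditions. We build $k=j_0<j_1<\cdots$ and $p=p_0 \geq p_1 \geq \cdots$, where $p_i$ has norms at least $r+1+i$ from $j_i$ on.

At stage $i$, put $j=j_i$ and $\theta=r+1+i$, and go through the stems $s$ of length $j$ one at a time. Suppose some condition below the current one agrees with it below $j$, has norms at least $\theta-m_j^{-2}$ from $j$ on, and settles $s$. Then pass to that condition. Otherwise, call $s$ \textit{rejected} and halve every coordinate from $j$ on. In both cases subtract $m_j^{-2}$ from $\theta$. At the end, the norms from $j$ on are at least $r+i+\frac12$. Choose $j_{i+1}$ so that the norms from $j_{i+1}$ on are at least $r+2+i$ and $[j_i,j_{i+1})$ contains a free bit. Fix all the other bits in this interval, and call the result $p_{i+1}$.

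The $p_i$ converge coordinatewise to a condition $q$, which settles every stem of length $j_i$ that was not rejected. By (\ref{eq:unhalve}), we also have:
\begin{itemize}
\item[$(*)$] A rejected stem of length $j_i$ is not settled by any $q' \leq q$ whose norms are nonnegative from $j_i$ on.
\end{itemize}
Indeed, restoring in $q'$ the coordinates below $j_i$ and the values of $t_n$ from just before the rejection would give a condition to which we could have passed.

It suffices to show that no stem $s$ of length $k$ obeying $q$ was rejected. Suppose $s$ was. Homogenize $q$ on each interval $[j_i,j_{i+1})$ for the function recording whether a stem of length $j_{i+1}$ is rejected. Call the result $q_1$. By induction on $i$, every extension of $s$ of length $j_i$ obeying $q_1$ is rejected. For if $u$ is such an extension and one of its extensions of length $j_{i+1}$ obeying $q_1$ is not rejected, then neither is any other with the same bits. Fixing that one bit in $q_1$ then settles $u$, contrary to $(*)$.

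By tameness, there is a $q' \leq q_1$ such that every element of $[q']$ extends $s$ and $B \cap [q']$ is clopen in $[q']$. For large $i$, the norms of $q'$ are nonnegative from $j_i$ on, and $q'$ settles the stems of length $j_i$ which obey it. These stems are rejected, which contradicts $(*)$ and proves the claim.

\medskip
Given tame sets $B_1,B_2,\ldots$ and a condition $p$, apply the claim to each $B_i$ in turn with $r=i+1$ and $k=k_i$. Here $k_i$ is chosen large enough for the claim to apply, and so that there is a free bit in $[k_{i-1},k_i)$ when $i>1$. The limit is a condition $q \leq p$ on which all the $B_i$ are clopen. Their union either misses $[q]$ or contains $[q']$ for some $q' \leq q$ obtained by fixing a stem. Thus the tame sets form a $\sigma$-algebra. It contains the clopen sets, and so all Borel sets.

Finally, apply the previous paragraph to the fibers of the $h_i$, starting with the condition $(K_n,0,\{0,1\})_n$ and $k_1=0$. We get a condition with all norms at least 2 on which every $h_i$ is continuous. By compactness, $h_0$ depends there only on the stem of some length $l$. Fix the bits below $l$ and homogenize on $[0,l)$. Now $h_0$ is constant and all norms are at least 1, so $\phi_n(A_n) \geq 2$.
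\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:porous}]
Let $\Pi$ be porous. Take $\rho_{-1} \geq D_0$ large and let $\rho_{n+1}=\exp_6(\rho_n)$. For $n \geq 0$ put
\[
K_n=(10\rho_n\Z)^2 \cap [0,\rho_{n+1}/2]^2, \qquad w_n=(\rho_n+1,0).
\]
The elements of $K_n$ have even coordinate sum, and $w_n$ has odd coordinate sum. For $\omega=(y_n,z_n)_n \in \Omega$ let $\pi_n(\omega)=\sum_{i<n}(y_i+z_iw_i)$. By induction, $\pi_n(\omega)$ lies in $[0,\rho_n]^2$ and determines the first $n$ coordinates of $\omega$. In particular, there are at most $m_n=\rho_n^3$ stems of length $n$.

If $\omega$ and $\omega'$ agree from some point on, let $\delta(\omega,\omega')$ be the eventual value of $\pi_n(\omega')-\pi_n(\omega)$. This vanishes only when $\omega=\omega'$. Let $X$ be the quotient of $\Z^2 \times \Omega$ in which $(v,\omega')$ is identified with $(v+\delta(\omega,\omega'),\omega)$. The members of a class have distinct first coordinates, so choosing the least one in an enumeration of $\Z^2$ gives a Borel transversal. Hence $X$ is a standard Borel space, and translation in the first coordinate is a free Borel action on it. Identify $\omega$ with the class of $(0,\omega)$, so that $\omega'=\delta(\omega,\omega') \cdot \omega$.

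Suppose this action has a Borel solution, with associated coloring $c:X \rightarrow \{0,1\}$. The functions $c^D$, computed orbit by orbit, are Borel. The point $o_n(\omega)=(-\pi_{n+1}(\omega)) \cdot \omega$ depends only on the coordinates of $\omega$ after $n$. So does the set
\[
G_n(\omega)=\{y \in K_n \mid B(y \cdot o_n(\omega),4\rho_n) \textnormal{ meets no wall of size at least } \rho_{n-1}\}.
\]
Call $\omega$ \textit{good at $n$} if $y_n \in G_n(\omega)$. In that case $c^{\rho_{n-1}}$ is a proper 2-coloring on $B(y_n \cdot o_n(\omega),4\rho_n)$. This ball contains $B(\omega,\rho_n)$, so $\omega$ is in the interior of no wall with size in $[\rho_{n-1},\rho_n)$. Therefore
\begin{equation}\label{eq:good}
c^{\rho_n}(\omega)=c^{\rho_{n-1}}(\omega) \quad \textnormal{if $\omega$ is good at $n$.}
\end{equation}

Let $N=N_n=\exp_3(\rho_n)$. We claim that any $N$ sets of the form $G_n(\omega)$ have a common point. The square $[0,\rho_{n+1}/2]^2$ contains a box of side $(20\rho_n)^{10^N}$. Since $\rho_{n+1}=\exp_{12}(\rho_{n-1})$, we may apply porosity with $D=\rho_{n-1}$ to the $N$ configurations in succession, passing to a smaller box each time. We end with a $20\rho_n$-box which meets no wall of size at least $\rho_{n-1}$ in any of them. It contains $B(y,4\rho_n)$ for some $y \in K_n$, as needed.

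For $A \subset K_n$, let $\phi_n(A)$ be the least number of sets $G_n(\omega)$ whose intersection misses $A$, truncated at $N_n$. This function is monotone and subadditive, and $\phi_n(K_n)=N_n$. Since $m_n^{-2}\log\log N_n=2^{\rho_n}/\rho_n^6$, Lemma \ref{lem:ramsey} applies. It gives a product $Y=\prod_n(A_n \times Z_n)$ on which $c^{\rho_{-1}}$ is constant and every $G_n$ is continuous, and such that $A_n$ meets every set $G_n(\omega)$.

Given any point of $Y$ and any $l$, we can choose $y_{l-1},\ldots,y_0$ anew, in that order, to get a point of $Y$ which is good at every $n<l$. Being good at $n$ is a closed condition on $Y$, so by compactness some $\omega \in Y$ is good at every $n$.

Take $n$ with $Z_n=\{0,1\}$. Flip the bit $z_n$ of $\omega$, and then choose $y_{n-1},\ldots,y_0$ anew as above. The resulting point $\omega' \in Y$ is good below $n$. By (\ref{eq:good}),
\[
c^{\rho_{n-1}}(\omega)=c^{\rho_{-1}}(\omega)=c^{\rho_{-1}}(\omega')=c^{\rho_{n-1}}(\omega').
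\]
However, $\omega$ and $\omega'$ both lie in $B(y_n \cdot o_n(\omega),4\rho_n)$, where $c^{\rho_{n-1}}$ is proper, and $\delta(\omega,\omega')$ has odd coordinate sum. This is a contradiction.
\end{proof}

\section{The Baire Measurable Construction}\label{sec:baire}

In this section we define a porous problem $\Pi_1$ which is in $\Baire$ but not in $\Meas$.

A \textit{system of curves} is a family of pairwise disjoint, oriented, simple paths in the dual grid $(\Z+\frac12)^2$, each closed or bi-infinite. Such a system can be encoded by local rules. A \textit{step} is a directed dual edge of a curve, and the \textit{length} $|\gamma|$ of a curve is its number of steps. Each step crosses an edge of $\Z^2$. The endpoint on its left is its \textit{inner site} and the other is its \textit{outer site}. By disjointness, if either site of a step of $\gamma$ is inside a different closed curve $\gamma'$, then all of $\gamma$ is inside $\gamma'$.

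Count left turns as $+1$ and right turns as $-1$. Recall that the total turning of a simple closed curve is $4$ if it runs counterclockwise and $-4$ otherwise. A \textit{flow} is an antisymmetric function on the directed edges of $\Z^2$.

Let $C$ be a large absolute constant, determined in Lemma \ref{lem:build}. An element of $\Pi_1$ consists of the following data: a coloring $c:\Z^2 \rightarrow \{0,1\}$; a system of curves, each with a \textit{type} in $\{0,\ldots,15\}$; a set of \textit{marked} steps; an integer label in $[-10,10]$ on each step; and integer flows $\varphi_1,\ldots,\varphi_{15}$ bounded by $C$ in absolute value. The rules are:
\begin{enumerate}[label=(B\arabic*)]
\item Every fault of $c$ is crossed by a curve of type 0.
\item From each step to the next, the label changes by the turning between them, minus 4 if the first of the two is marked.
\item The net outflow of $\varphi_j$ at a site $v$ is the number of steps of type $j-1$ with inner site $v$, minus the number of marked steps of type $j$ with inner site $v$.
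\item Across each step of type $j$, the flow $\varphi_j$ from the inner site to the outer site is nonnegative.
\end{enumerate}
These rules are local. By (B1), each wall lies along a single curve of type 0. By (B2), each closed curve runs counterclockwise and has exactly one marked step.

We read (B3) as saying that each step of type $j-1$ \textit{produces} a unit of $\varphi_j$ and each marked step of type $j$ \textit{absorbs} one. Given a finite set $Q$ of sites, decompose the part of $\varphi_j$ on $Q$ into directed paths and cycles. Each unit produced in $Q$ is thereby followed until it is absorbed in $Q$ or leaves $Q$, and no marked step absorbs two of them. By (B4), these paths cannot enter a closed curve of type $j$. Hence:
\begin{itemize}
\item[$(**)$] A closed curve which absorbs a unit produced by $\gamma$ surrounds $\gamma$.
\end{itemize}

\begin{lemma}\label{lem:sparse}
There is a constant $C'$ such that the following holds for all large $D$ and all $r \leq \exp_{13}(D)$. In any element of $\Pi_1$, an $r$-box contains the inner sites of at most $C'r$ steps belonging to curves of type 0 and length at least $D$.
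\end{lemma}

\begin{proof}
First let $\gamma_1,\gamma_2,\ldots,\gamma_p$ be nested closed curves of one type $j<15$, listed from the inside out. Follow the units produced by $\gamma_1,\ldots,\gamma_{i-1}$ within the set of sites inside $\gamma_i$. At most $C|\gamma_i|$ of them leave. The others are absorbed by distinct closed curves inside $\gamma_i$. These all surround $\gamma_1$ by $(**)$, so there are at most $|\gamma_i|$ of them. Thus
\[
|\gamma_1|+\cdots+|\gamma_{i-1}| \leq (C+1)|\gamma_i|,
\]
and $|\gamma_i|$ is at least exponential in $i$. In particular, with $f(D)=2^{\sqrt D}$ and $D$ large, at most $D/2$ of the $\gamma_i$ have length less than $f(D)$.

Now let $Q$ be an $r$-box, and let $\bar Q$ be the union of the closed unit squares centered at its sites. Call a curve \textit{internal} if it lies in $\bar Q$. The other curves meet $\bar Q$ in $O(r)$ disjoint arcs with endpoints on the boundary. Each such arc can be completed to a simple closed curve by a path outside $\bar Q$ with boundedly many turns. So its total turning is bounded, and by (B2) so is its number of marked steps. It follows that only $O(r)$ of the units produced in $Q$ leave $Q$ or are absorbed by curves which are not internal.

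Let $M_j(D)$ count the steps with inner site in $Q$ on curves of type $j$ and length at least $D$. Let $j \leq 13$, and consider the units produced by these steps. At most $M_{j+1}(f(D))$ of them are absorbed by curves of length at least $f(D)$. Suppose a unit produced by $\gamma$ is absorbed by a shorter internal curve. Then $\gamma$ is internal by $(**)$, so all of its at least $D$ steps are counted in $M_j(D)$. By the first paragraph, at most $D/2$ of its units are absorbed in this way. Therefore
\[
M_j(D) \leq O(r)+M_{j+1}(f(D))+\tfrac12 M_j(D).
\]
Iterating gives $M_0(D) \leq O(r)+2^{14}M_{14}(f^{14}(D))$.

For large $D$ we have $f(D) \geq D^4$, and $f(x^4) \geq (2^x)^4$ for $x \geq 4$. Hence $f^{14}(D) \geq \exp_{13}(D)^4>(r+1)^2$. A curve this long is not internal, so by $(**)$ none of its units is absorbed by an internal curve. Thus $M_{14}(f^{14}(D))=O(r)$, which completes the proof.
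\end{proof}

\begin{prop}\label{prop:notmeas}
$\Pi_1$ is porous, and it has no measurable solution on any Bernoulli shift.
\end{prop}

\begin{proof}
Let $D$ and $\rho \leq \exp_{12}(D)$ be large. By Lemma \ref{lem:sparse}, only $O(\rho^{10})$ sites of a $\rho^{10}$-box meet a wall of size at least $D$. The box splits into $\rho^{18}$ boxes of side $\rho$, so one of these contains no such site.

Now suppose there is a measurable solution on a Bernoulli shift. By invariance and Lemma \ref{lem:sparse}, a given site meets a wall of size at least $D$ with probability $O(1/\exp_{13}(D))$. So almost surely all walls are finite. Also, a given site lies in the interior of a wall of size exactly $D$ with probability $O(D^2/\exp_{13}(D))$, which is summable. Therefore $c^D$ converges almost everywhere to a proper 2-coloring. Its color classes have measure $\frac12$ and are invariant under $(2\Z)^2$. This is impossible, as that subgroup acts ergodically.
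\end{proof}

We turn to solving $\Pi_1$. By a \textit{finite system} we mean finitely many closed curves, together with types, marks, labels, and finitely supported flows, obeying (B2)--(B4) and the stated bounds. We will place larger and larger finite systems, each avoiding the earlier ones. Treating sparse obstacles one scale at a time is a familiar device in the theory of robust tilings; see for example \cite{DRS}.

Put $s_0=10$. Given numbers $d_k \geq s_{k-1}$ for $k \geq 1$, put
\[
R_k=12 \cdot 4^k d_k, \qquad s_k=100 \cdot 4^kR_k .
\]
The next lemma chooses the $d_k$ recursively.

\begin{lemma}\label{lem:build}
Given $d_1,\ldots,d_{n-1}$, there is a $d_n \geq s_{n-1}$ with the following property. For $1 \leq k<n$, let $T_k \subset \Z^2$ be a set whose points are at distance at least $s_k$ from each other. Then there is a finite system within $B(0,d_n)$ which has a curve of type 0 surrounding $B(0,n)$, and whose curves and flows avoid $B(v,d_k+1)$ for all $k<n$ and $v \in T_k$.
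\end{lemma}

\begin{proof}
Call a move between neighboring sites \textit{outward} if it increases the $\ell^1$ norm $|\cdot|_1$.

\textit{The curves.} Let $L \geq s_{n-1}$. Start with the function $F(u)=|u|_1-L$. For $k=n-1,\ldots,1$ in turn, and for each $v \in T_k$ with $|F(v)|<10R_k$, subtract from $F$ the function
\[
u \mapsto \max(0,\ 20R_k-4^{-k}|u-v|_\infty).
\]
For fixed $k$ these functions have disjoint supports. So the total subtracted is $\frac13$-Lipschitz and at most $L$. The functions used after level $k$ sum to at most $R_k$, so in the end $|F(v)| \geq 9R_k$ for every $v \in T_k$. As $F$ is 3-Lipschitz, it has constant sign on $B(v,2R_k)$.

Each outward move increases $F$ by an amount in $[\frac23,\frac43]$. Thus $\{F \leq 0\}$ is a union of rectangles containing the origin, lying between the $\ell^1$ balls of radii $L$ and $2L$. Its boundary $\gamma_L$, oriented counterclockwise, is a simple closed curve of length at most $20L$ which crosses no edge of any $B(v,2R_k)$. It uses only two directions in each quadrant. So whichever single step we mark, there are labels satisfying (B2).

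We use the curves $\gamma_L$ for $L=10^is_{n-1}$, $i=0,1,2,\ldots$, in order. The first gets type 0. For $j=1,\ldots,15$, the next $p_j$ curves get type $j$, where $p_j$ is the total length of the curves of type $j-1$. All these curves lie well within a ball $B(0,d_n)$ whose radius depends only on $s_{n-1}$. It remains to construct $\varphi_j$ and the marks of type $j$, for a fixed $j$.

\textit{A real flow.} In the quadrant $x,y \geq 0$, P\'olya's urn walk moves from $(x,y)$ to $(x+1,y)$ with probability $(x+1)/(x+y+2)$, and to $(x,y+1)$ otherwise. Let $P_u(w)$ be the probability that the walk started at $u$ visits $w$. By induction, $P_0(w)=1/(|w|_1+1)$. The inner sites of $\gamma_L$ satisfy $-\frac43<F \leq 0$, so the walk visits at most two of them. Summing over the inner sites $u$ in the quadrant, we get $\sum_u P_0(u)P_u(w) \leq 2P_0(w)$, and hence
\[
\sum_u P_u(w) \leq \frac{2(2L+1)}{|w|_1+1}.
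\]
The sum is zero if $|w|_1 \leq L-2$.

Send each unit produced by the curves of type $j-1$ to infinity along such a walk, reflected into a quadrant containing its starting site, and take the expected flow. Since the values of $L$ grow geometrically, this flow is bounded by an absolute constant $C_0$. It makes only outward moves, so it crosses all our curves from the inner side to the outer side.

\textit{Avoiding the obstacles.} For $k=n-1,\ldots,1$ in turn, we modify the flow near each $v \in T_k$. Suppose it is currently bounded by $C_1$. It is conserved in the interior of $B(v,2R_k)$, so there is a function $\psi$ on the dual vertices there whose difference along each dual edge is the flow across that edge. Use coordinates centered at a dual vertex next to $v$. Let $\sigma$ move each coordinate toward 0 by $3d_k$, stopping at 0. Let $\beta$ be a $(2/R_k)$-Lipschitz function with values in $[0,1]$ which is 1 within distance $3d_k$ and 0 at distance $R_k$ or more. Replace $\psi$ by
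\[
(1-\beta)\psi+\beta \cdot (\psi \circ \sigma).
\]
Along a dual edge, $\psi$ and $\psi \circ \sigma$ each change by at most $C_1$, and $|\psi \circ \sigma-\psi| \leq 6d_kC_1$. So the new flow is bounded by $C_1(1+12d_k/R_k)=C_1(1+4^{-k})$. It has the same net outflows, is unchanged across our curves, and vanishes on $B(v,2d_k)$.

A modification at level $i$ does nothing if the flow already vanishes on the ball of radius $2R_i$ about its center. Thus the later modifications shrink the ball around $v$ on which the flow vanishes by at most $\sum_{i<k}5R_i<d_k/2$. We end with a flow bounded by $2C_0$ which avoids all the required balls.

\textit{Rounding.} Merge the sites outside the last curve of type $j$ into a single sink. By the integrality theorem for flows in finite networks, we can round every value up or down without changing the net outflows. The result is bounded by $C=\lceil 2C_0 \rceil$, still avoids the required balls, and still satisfies (B4). Decompose it into $p_j$ paths from the sources to the sink, discarding cycles. Stop the $i$-th path just before it crosses the $i$-th curve of type $j$, and mark the step it was about to cross. The sum of the stopped paths is the desired $\varphi_j$.
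\end{proof}

\begin{prop}\label{prop:baire}
$\Pi_1 \in \Baire$.
\end{prop}

\begin{proof}
We choose markers generically, as in \cite{CM}. Let $\Z^2$ act freely and in a Borel way on a Polish space $X$. Borel graphs of bounded degree have finite Borel chromatic number \cite{KST}. So for each $n \geq 1$, we can partition $X$ into finitely many Borel sets whose points are at distance at least $s_n$ from each other. For each $x$, a generic sequence $(T_n)_n$, with $T_n$ a part of the $n$-th partition, has $x \in T_n$ infinitely often. By the Kuratowski--Ulam theorem, we can fix a sequence for which this holds for comeager many $x$. Let $X'$ be the union of the orbits of these $x$. It is a comeager Borel set.

Around each point of $T_n$, place the first finite system, in some fixed enumeration, which satisfies the conclusion of Lemma \ref{lem:build}. This is a Borel operation. Systems from the same stage are far apart, and each system avoids the balls containing the earlier ones. So their union satisfies (B2)--(B4), with flows bounded by $C$.

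Every finite subset of an orbit in $X'$ is surrounded by a curve of type 0. Hence deleting the edges crossed by these curves leaves finite bipartite components, and we properly 2-color them in a Borel way. This gives a Borel solution on $X'$. On each remaining orbit, choose a proper 2-coloring and use no curves.
\end{proof}

Propositions \ref{prop:notmeas} and \ref{prop:baire} prove Theorem \ref{th:baire} for $d=2$.

\section{The Measurable Construction}\label{sec:measure}

Next we define a porous problem $\Pi_2 \in \Meas$. Like the example in \cite{BBLW}, it is built from nested rectangles. We add a flow, which limits the number of small rectangles, and a buffer along each long side.

An element of $\Pi_2$ consists of a coloring $c:\Z^2 \rightarrow \{0,1\}$, a system of curves, an integer flow bounded by 3, and four layers of letters. A \textit{side} is a maximal straight segment of a curve. The first two rules are:
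\begin{enumerate}[label=(M\arabic*)]
\item No curve turns right, and every fault of $c$ is crossed by a curve.
\item No flow crosses a curve. At a site which is not an inner site, the net outflow is 1 if it is the outer site of the first step of a northward side, and 0 otherwise.
\end{enumerate}
There is one layer of letters for each direction. We describe the eastward layer, and the other three are its rotations. Each site carries one of the letters $a,b,\bar a$ or is blank, and a nonblank site may be \textit{flagged}.
\begin{enumerate}[label=(M\arabic*),start=3]
\item The outer site of an eastward step carries $a$ or $\bar a$, and is flagged if the next step is also eastward. The site south of an $a$ carries $a$ or $b$. The site south of a $b$ carries $b$ or is blank, and the site south of an $\bar a$ carries $\bar a$ or is blank. A nonblank site south of a flagged site is flagged.
\item The site east of a flagged site is nonblank. The site southeast of a flagged $\bar a$ is nonblank, and the site southeast of a flagged $a$ carries $a$ or $\bar a$.
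\item Neighboring nonblank sites have different colors.
\end{enumerate}

Reading south from an eastward step until the first blank gives a word. If it has finite length $w$, it is $\bar a^w$ or $a^ub^{w-u}$ with $1 \leq u<w$. By (M4), the length never decreases along a side, and it stays equal to $w$ for at most $w$ steps. The slowest growth is given by
\begin{equation}\label{eq:words}
\bar a,\quad ab,\quad \bar a\bar a,\quad abb,\quad aab,\quad \bar a\bar a\bar a,\quad \ldots,
\end{equation}
where the $t$-th word has length at most $2\sqrt t$.

By (M1), closed curves are counterclockwise rectangles. An infinite curve has at most two turns, since with three turns one of its ends would have to spiral inward forever.

\begin{prop}\label{prop:porous2}
$\Pi_2$ is porous.
\end{prop}

\begin{proof}
Let $\rho$ be large and $\ell=4\rho^2$. We show that every $\rho^{10}$-box contains a $\rho$-box meeting no wall at all. Let $Q$ be a $\rho^9$-box at the center of the given box, and define $\bar Q$ as before.

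Suppose a side of length at least $\ell$ comes within $10\ell$ of $Q$. Take $\ell$ consecutive steps of it within $11\ell$ of $Q$. The words at the last $\rho+2$ of these steps have length at least $\rho+2$. By (M5), $c$ is proper on a $(\rho+2)$-box next to them, and removing its outermost sites gives the desired box.

Otherwise, every curve meeting $\bar Q$ is a rectangle with sides shorter than $\ell$. Let $S$ be the set of sites of $Q$ which are outside all these rectangles. Then $S$ contains no inner site, and flow can leave $S$ only through the boundary of $Q$. By (M2), $S$ contains at most $12\rho^9$ sites with net outflow 1. Each outermost rectangle among those meeting $\bar Q$ either contributes such a site or meets the boundary of $\bar Q$. So there are $O(\rho^9)$ outermost rectangles, and only $O(\rho^9\ell^2)=O(\rho^{13})$ sites of $Q$ meet a wall. Since $Q$ splits into $\rho^{16}$ boxes of side $\rho$, we are done.
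\end{proof}

\begin{prop}\label{prop:meas}
$\Pi_2 \in \Meas$.
\end{prop}

\begin{proof}
Fix a free Borel action on $X$ and a Borel probability measure $\mu$. For $n \geq 100$, let $r_n=2^{n^2}$ and $g_n=2^{-n}r_n$.

Gao and Jackson \cite{GJ} show that for every $m$, the orbits admit a Borel partition into rectangles with side lengths $m$ or $m+1$. Take $m=4^nr_n$ and fill each rectangle with a grid of boxes. This gives a Borel family $\mathcal{S}_n$ of $r_n$-boxes, at distance at least $g_n$ from each other, such that
\[
Y_n=\{x \mid B(x,g_n) \textnormal{ is contained in a box of } \mathcal{S}_n\}
\]
has density $1-O(2^{-n})$ in every sufficiently large box. Averaging over a large box of translations, we find a translate of $Y_n$ with measure $1-O(2^{-n})$. Replace $\mathcal{S}_n$ by the corresponding translate. By the Borel--Cantelli lemma, almost every point is then in $Y_n$ for all large $n$. Let $X'$ be the union of the orbits of these points.

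Keep a box $S_n \in \mathcal{S}_n$ if there are boxes $S_i \in \mathcal{S}_i$ for $i>n$ such that, for all $i \geq n$, the $r_i$-neighborhood of $S_i$ lies in $S_{i+1}$. Call $S_n$ a \textit{child} of $S_{n+1}$. Since $g_{n+1} \geq 2r_n$, every orbit in $X'$ is an increasing union of kept boxes.

On $X'$, let the curves be the boundaries of the kept boxes. They are disjoint and cut the orbits into finite pieces, which we properly 2-color. Along each side write the words (\ref{eq:words}), flagging all but the last. The words around a box of $\mathcal{S}_n$ stay within distance $2\sqrt{r_n}<g_n/10$ of it, so they do not interfere with any others.

It remains to define the flow. Consider a kept box of $\mathcal{S}_{n+1}$ and number its children $1,\ldots,p$, where $p \leq 2^{4n+2}<g_n/10$. The $i$-th \textit{lane} of a child is the cycle of sites at distance exactly $i$ from it. Give the children distinct rows, each meeting its own child. Send the unit of the $i$-th child east to its $i$-th lane, along this lane to its row, and then east along that row until it reaches an inner site of the parent. Whenever the row meets the $i$-th lane of another child, follow that lane around to the far side. An edge lies on at most one initial segment, one lane, and one row, so the flow is bounded by 3.

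All these choices concern finite sets and can be made in a Borel way. On each orbit outside $X'$, choose a proper 2-coloring and use no curves or letters.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:baire} and \ref{th:main}]
Take the alphabets of $\Pi_1$ and $\Pi_2$ to be disjoint. Then $\Pi_1 \cup \Pi_2$ is a local problem on $\Z^2$, since we can require neighboring sites to use the same alphabet. It is in $\Baire \cap \Meas$ by Propositions \ref{prop:baire} and \ref{prop:meas}. It is porous by Propositions \ref{prop:notmeas} and \ref{prop:porous2}, so it is not in $\Borel$ by Proposition \ref{prop:porous}. Both theorems now hold for $d=2$.

For $d>2$, impose the same rules separately on each coset of $\Z^2$. The positive results apply to the action of this subgroup. For the negative results, replace the action on $X$ by the natural action of $\Z^d$ on $X \times \Z^{d-2}$, with any measure placed on $X \times \{0\}$.
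\end{proof}

\section{Chromatic Numbers of Periodic Graphs}\label{sec:chrom}

Fix $k \geq 3$, and identify $k$ with $\{0,\ldots,k-1\}$. For a nonempty finite set $A$, let $K_k^A$ be the graph on $k^A$ in which two functions are adjacent if they differ everywhere. In $K_k^2$, a \textit{row} is a set on which the first coordinate is fixed, and a \textit{column} is one on which the second is fixed. Each color class of a proper coloring lies in a row or a column. Call the coloring \textit{horizontal} if every row contains a color class with at least two points, and \textit{vertical} if every column does.

We use the following from \cite{W} (Lemmas 3 and 4). The same gadget appears in Schmerl's work on computable colorings \cite{Sch}.

\begin{lemma}\label{lem:W}
A proper $(2k-2)$-coloring of $K_k^2$ is horizontal or vertical, and not both. Suppose two copies of $K_k^2$ are joined by an edge from $(i,u)$ in the first to $(j,v)$ in the second whenever $i \neq j$ and $u \neq v$. Then a proper $(2k-2)$-coloring of the resulting graph is horizontal on both copies or vertical on both.
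\end{lemma}

Given a proper $(2k-2)$-coloring of $K_k^A$ and a set $S \subset A$, color $(i,u) \in K_k^2$ with the color of the function equal to $i$ on $S$ and to $u$ elsewhere. Say $S$ \textit{wins} if this coloring is horizontal. By Lemma \ref{lem:W}, exactly one of $S$ and $A-S$ wins. The next lemma is essentially due to Brakensiek and Guruswami \cite{BG}. We derive it from Lemma \ref{lem:W}.

\begin{lemma}\label{lem:select}
For each proper $(2k-2)$-coloring of $K_k^A$, there is an $a \in A$ such that a set wins if and only if it contains $a$.
\end{lemma}

\begin{proof}
It suffices to show that whenever $A$ is split into three possibly empty parts, exactly one wins. Indeed, a minimal winning set is then a singleton $\{a\}$, and no set omitting $a$ wins. So we may take $A=\{1,2,3\}$, split into singletons.

Suppose no singleton wins, so all their complements do. For each $i<k$ and $t \in A$, choose a color $c_i^t$ shared by two triples which equal $i$ outside coordinate $t$. Any triple of this color has an entry $i$ outside coordinate $t$, as otherwise it is adjacent to one of the two. It follows that the sets $C_i=\{c_i^1,c_i^2,c_i^3\}$ are disjoint.

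Let $I=\{i : |C_i|=1\}$. For $i \in I$, a triple with its color in $C_i$ has two entries equal to $i$. At most $|I|-2$ colors lie outside all the $C_i$, so $|I| \geq 2$. If $|I| \geq 3$, there is a clique of $|I|$ triples, each with three distinct entries from $I$, and it can use only those outside colors. If $|I|=2$, there are no outside colors and $|C_i|=2$ for $i \notin I$. The cyclic shifts of a triple listing $I \cup \{i\}$ then form a triangle colored from $C_i$. Both cases are impossible.

Now suppose two singletons win, say $\{1\}$ and $\{2\}$. Consider the copies $\{(i,u,u)\}$ and $\{(v,j,v)\}$ of $K_k^2$, with rows indexed by $i$ and $j$ respectively. Let $H_1$ and $H_2$ be the sets of colors which occur at least twice in a row of the first and of the second copy. Write $|H_1|=k+\alpha$ and $|H_2|=k+\beta$, with $\alpha,\beta \geq 0$. In the first copy, each color outside $H_1$ is confined to one column. So the set $U$ of columns using only colors from $H_1$ has size at least $\alpha+2$. Likewise, the corresponding set $V$ for the second copy has size at least $\beta+2$.

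Let $H=H_1 \cap H_2$, so $|H| \geq \alpha+\beta+2$. Take a color in $H$, occurring in row $i$ of the first copy and row $j$ of the second. If $(i,u,u)$ and $(v,j,v)$ have this color, then $v=i$, $u=j$, or $u=v$. Hence for some $w \notin \{i,j\}$, the color occupies exactly the columns $\{j,w\}$ in the first copy and $\{i,w\}$ in the second.

Suppose $\alpha \geq 1$. A row of the first copy whose $H_1$-colors all lie in $H$ has at least $1+\alpha/2$ of them, so there are at most two such rows. Every other row has a color in $H_1-H$. Thus $|H| \leq \alpha+2$, and $\beta=0$. By symmetry, we may therefore assume $\beta=0$ in any case.

Each row of the second copy now has one $H_2$-color, which occupies all the columns in $V$. So $\{i,w\}=V$ for each color in $H$. Distinct colors have distinct triples $(i,w,w)$, so $|H| \leq 2$. Hence $|H|=2$ and $\alpha=0$, and in the same way $\{j,w\}=U$ for each color in $H$. The two colors have different values of $w$, so $U=V$, say $U=V=\{0,1\}$. Moreover, every color is in $H_1 \cup H_2$, and for $i \in \{0,1\}$ the $H_1$-color of row $i$ equals the $H_2$-color of row $i$.

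The triple $(0,1,2)$ is adjacent to $(i,0,0)$ for all $i \neq 0$ and to $(1,j,1)$ for all $j \neq 1$. These triples use every color, a contradiction.
\end{proof}

We say the coloring \textit{selects} the element $a$ from Lemma \ref{lem:select}.

\begin{proof}[Proof of Theorem \ref{th:chrom}]
Let $\Pi$ be a nonempty local problem on $\Z^2$, and let $X=F(2^{\Z^2})$. After recoding symbols as blocks, $\Pi$ is given by an alphabet $A$ and relations $E_1,E_2 \subset A^2$, where $\tau$ is a solution if and only if $(\tau(x),\tau(e_i \cdot x)) \in E_i$ for all $x$ and both standard generators $e_i$.

Over each $x \in X$, place copies of $K_k^A$, $K_k^{E_1}$, and $K_k^{E_2}$. Join $g \in k^{E_i}$ over $x$ to $f \in k^A$ over $x$ if $g(a,b) \neq f(a)$ for all $(a,b) \in E_i$. Also join it to $f \in k^A$ over $e_i \cdot x$ if $g(a,b) \neq f(b)$ for all $(a,b) \in E_i$. This is the shift graph $G_\Pi$ of a periodic graph, and the constant functions in one copy form a $k$-clique.

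A solution $\tau$ gives a proper $k$-coloring of $G_\Pi$: over $x$, color $f \in k^A$ by $f(\tau(x))$ and $g \in k^{E_i}$ by $g(\tau(x),\tau(e_i \cdot x))$.

Conversely, take a proper $(2k-2)$-coloring. Let $\tau(x) \in A$ and $\tau_i(x) \in E_i$ be the elements it selects on the three copies over $x$. By the second part of Lemma \ref{lem:W}, a set $S \subset A$ wins over $x$ exactly when $\{(a,b) \in E_i \mid a \in S\}$ does. So the first coordinate of $\tau_i(x)$ is $\tau(x)$. Similarly, its second coordinate is $\tau(e_i \cdot x)$. Thus $\tau$ is a solution. Both translations preserve being Borel, Baire measurable, or measurable for the Bernoulli measure. The solutions from Proposition \ref{prop:meas} are Borel on an invariant conull set, so they give $\mu$-measurable colorings as well.

Let $G=G_{\Pi_1 \cup \Pi_2}$. Then $\chi(G)=\chi_{BM}(G)=\chi_M(G)=k$. Seward and Tucker-Drob \cite{ST} show that every free Borel action of $\Z^2$ admits a Borel equivariant map to $X$. Hence by Proposition \ref{prop:porous} there is no Borel solution on $X$, and so $\chi_B(G) \geq 2k-1$.

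Let $G'=G_{\Pi_1}$. By Propositions \ref{prop:baire} and \ref{prop:notmeas}, we have $\chi(G')=\chi_{BM}(G')=k$ and $\chi_M(G') \geq 2k-1$. The matching upper bounds for both graphs come from (\ref{eq:upper}).
\end{proof}

\end{document}
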